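\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks, citecolor=black, linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\mathd}{\mathrm{d}}
\newcommand{\Mc}{M^{\mathrm{c}}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[An explicit counterexample for the convex body maximal operator]
{An explicit counterexample for the matrix-weighted dyadic convex body maximal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov, Petermichl, \v{S}kreb and Treil proved that the dyadic convex body maximal operator with a matrix weight need not be bounded in $L^2$. We give a short direct proof. We write down a bounded $2\times2$ weight on the unit interval for which the maximal function of a constant vector is at least $1/(9x)$ almost everywhere. Thus the weak type estimate fails as well. The same weight disproves the convex body Carleson Embedding Theorem.
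\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Notation}

\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{62pt}\setlength{\itemsep}{.3pc}}
\item[$I_0$] the interval $[0,1)$;
\item[$\cD$, $\cD(K)$] the half-open dyadic subintervals of $I_0$ and of $K\in\cD$, respectively;
\item[$|I|$, $c_I$] the length and the center of an interval $I$;
\item[$h_I$] the function $x\mapsto\operatorname{sign}(x-c_I)$ on $I$;
\item[$F(I)$, $\av{F}_I$] the integral $\int_I F\,\mathd x$ and the mean $|I|^{-1}F(I)$;
\item[$e_1,\dots,e_d$] the standard basis of $\R^d$.
\end{list}

\smallskip
Vectors are columns, $a^*$ is the transpose of $a$, and $|a|$ is its Euclidean length. Symmetric matrices are ordered as quadratic forms.

\section{Introduction}

For a scalar weight $w$, the dyadic maximal operators
\[
f\mapsto \sup_{I\in\cD:\,x\in I}\frac{|\av{wf}_I|}{\av{w}_I}
\qquad\text{and}\qquad
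f\mapsto \sup_{I\in\cD:\,x\in I}\frac{\av{w|f|}_I}{\av{w}_I}
\]
are bounded in $L^2(w)$ by Doob's inequality, whatever $w$ is. For matrix weights the two operators behave differently.

Let $W$ be a matrix weight, that is, an integrable function on $I_0$ whose values are positive definite $d\times d$ matrices. The space $L^2_W(\R^d)$ has the norm $\|f\|_{L^2_W}=\bigl(\int|W^{1/2}f|^2\,\mathd x\bigr)^{1/2}$. The analogues of the operators above are
\[
M_Wf(x)=\sup_{I\in\cD:\,x\in I}\bigl|W^{1/2}(x)\av{W}_I^{-1}\av{Wf}_I\bigr|
\]
and the \emph{convex body maximal operator}
\[
\Mc_Wf(x)=\sup_{\substack{I\in\cD:\,x\in I\\ \f_I:I\to[-1,1]}}
\bigl|W^{1/2}(x)\av{W}_I^{-1}\av{\f_IWf}_I\bigr| ,
\]
where the functions $\f_I$ are measurable. Petermichl, Pott and Reguera \cite{PPR} showed that $M_W$ is always bounded from $L^2_W(\R^d)$ to $L^2$. They deduced this from the following embedding theorem \cite{CT}.

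\begin{theorem}[Culiuc, Treil]\label{t:CT}
Suppose that a matrix weight $W$ and positive semidefinite matrices $A_I$, $I\in\cD$, satisfy
\begin{equation}\label{e:test}
\frac1{|K|}\sum_{I\in\cD(K)}\av{W}_IA_I\av{W}_I\leqslant c\,\av{W}_K
\qquad\text{for all }K\in\cD .
\end{equation}
Then $\sum_{I\in\cD}|A_I^{1/2}\av{Wf}_I|^2\leqslant C(d)\,c\,\|f\|_{L^2_W}^2$ for all $f\in L^2_W(\R^d)$.
\end{theorem}

Neither result survives the insertion of the multipliers $\f_I$. This was discovered in \cite[Theorems 1.3 and 1.4]{NPST}.

\begin{theorem}[Nazarov, Petermichl, \v{S}kreb, Treil]\label{t:NPST}
Let $d\geqslant2$.
\begin{enumerate}
\item There are a matrix weight $W$, positive definite matrices $A_I$ satisfying \eqref{e:test} with some $c$, a function $f\in L^2_W(\R^d)$ and functions $\f_I:I\to[-1,1]$ such that $\sum_{I\in\cD}|A_I^{1/2}\av{\f_IWf}_I|^2=\infty$.
\item There are a matrix weight $W$ and $f\in L^2_W(\R^d)$ such that $\Mc_Wf\notin L^2$.
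\end{enumerate}
\end{theorem}

The proof in \cite{NPST} obtains the weight for (i) as the limit of a martingale with prescribed spectral decompositions. Part (ii) is then proved by contradiction. Finite stages of the martingale are perturbed with a parameter, an extremal lemma for polynomials from \cite{CT} transfers the assumed bound back to the unperturbed weight, and a sequence of bad weights is rescaled and glued together.

The purpose of this note is to prove both parts by a direct computation with one explicit weight. For $d=2$ it is
\begin{equation}\label{e:W}
W(x)=\begin{pmatrix}1&x\\ x&x^2+v(x)\end{pmatrix},
\end{equation}
where $v>0$ is a scalar function that is constant on each gap of a Cantor-type set. For $d>2$ we take the direct sum of \eqref{e:W} and the identity matrix of size $d-2$. Since $\det W=v$, the matrix $W(x)$ is positive definite. The test function is the constant $f\equiv e_1$, and $\|f\|_{L^2_W}=1$.

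\begin{theorem}\label{t:max}
There is a measurable function $v:I_0\to(0,1]$ such that, for every $d\geqslant 2$ and for $W$ and $f$ as above,
\[
\Mc_Wf(x)\geqslant\frac1{9x}\qquad\text{for almost every }x\in I_0 .
\]
In particular, $\Mc_W$ maps $L^2_W(\R^d)$ neither to $L^2$ nor to weak $L^2$.
\end{theorem}

\begin{theorem}\label{t:cet}
For the same $W$ and $f$ there are positive definite matrices $A_I$, $I\in\cD$, that satisfy \eqref{e:test} with $c=3$ and
\[
\sum_{I\in\cD}\bigl|A_I^{1/2}\av{h_IWf}_I\bigr|^2=\infty .
\]
\end{theorem}

These two statements contain Theorem \ref{t:NPST}. Their proofs use none of the results quoted above.

The geometric idea comes from \cite{NPST}: a weight of nearly rank one, whose main direction turns slightly from one half of an interval to the other, is tested on a constant vector with a multiplier that separates the two halves. We also borrow from that paper the placing of extra mass on small disjoint intervals $S_I\subset I$, and the use of the blocks $[2^{-k},2^{1-k})$. The new ingredients are the formula \eqref{e:W} and the choice of $v$. The formula lets us compute the action of $\av{W}_I^{-1}$ exactly, with the extra mass already present, so no perturbation argument is needed. Theorem \ref{t:cet} then follows by the standard linearization, as used in \cite{PPR}.

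\section{Comments on the definitions}

The set of vectors $\av{\f_IWf}_I$, as $\f_I$ varies, is the convex body average of $Wf$ over $I$ in the sense of \cite{NPTV}. It may be replaced by a countable dense subset in the definition of $\Mc_Wf$, so this function is measurable. By the triangle inequality, $\Mc_Wf(x)$ is at most
\[
\sup_{I\in\cD:\,x\in I}\frac1{|I|}\int_I\bigl|W^{1/2}(x)\av{W}_I^{-1}W(y)f(y)\bigr|\,\mathd y .
\]
Hence Theorem \ref{t:max} also applies to this variant, which is modeled on the operator of Christ and Goldberg \cite{CG}.

As in \cite{NPST}, we work on the unit interval and impose no integrability condition on $W^{-1}$. Remarks \ref{r:line} and \ref{r:inverse} show that the maximal operator remains unbounded if either convention is changed.

\section{Proofs}

\subsection{Failure of the maximal estimate: proof of Theorem \ref{t:max}}

The averages of $W$ are block diagonal, so passing from $d=2$ to $d>2$ only appends zero coordinates to the vectors below. We may therefore take $d=2$. We first bound $\Mc_Wf$ from below in terms of $v$, and then choose $v$.

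\subsubsection{The averages}

For $I\in\cD$ put
\[
g_I:=\av{W}_I^{-1}\av{h_IWf}_I ,
\]
so that $\Mc_Wf(x)\geqslant|W^{1/2}(x)g_I|$ for $x\in I$.

\begin{lemma}\label{l:main}
For any bounded measurable $v>0$, any $I\in\cD$ and any $x\in I$,
\begin{equation}\label{e:main}
|W^{1/2}(x)g_I|\geqslant\frac{3|I|\sqrt{v(x)}}{|I|^2+12\av{v}_I}.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=(-c_I,1)^*$. By \eqref{e:W},
\[
W(x)b=\begin{pmatrix}x-c_I\\ x(x-c_I)+v(x)\end{pmatrix},
\qquad
h_I(x)W(x)f(x)=\begin{pmatrix}h_I(x)\\ x\,h_I(x)\end{pmatrix}.
\]
Averaging over $I$ gives
\[
\av{W}_I\,b=\Bigl(\frac{|I|^2}{12}+\av{v}_I\Bigr)e_2,
\qquad
\av{h_IWf}_I=\frac{|I|}{4}\,e_2 .
\]
Consequently
\[
g_I=\frac{3|I|}{|I|^2+12\av{v}_I}\,b .
\]
Finally, $|W^{1/2}(x)b|^2=b^*W(x)b=(x-c_I)^2+v(x)\geqslant v(x)$.
\end{proof}

So we want almost every $x$ to lie in an interval $I$ such that $\av{v}_I$ is of order $|I|^2$, while $v(x)$ is much larger than $|I|^2$.

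\subsubsection{Construction of $v$}

Fix $k\geqslant1$, and let $J_k=[2^{-k},2^{1-k})$ and $q=4^k$. Cut $I=J_k$ into $q$ equal intervals and call the leftmost one $S_I$. Do the same to each of the other $q-1$ intervals, and continue indefinitely. Let $\cC_k\subset\cD$ be the collection of all the intervals that get cut.

The intervals $S_I$, $I\in\cC_k$, are pairwise disjoint. They cover almost all of $J_k$, because the part not covered after $n$ rounds has measure $(1-1/q)^n|J_k|$. Define
\[
v:=q|I|^2\quad\text{on }S_I,\qquad I\in\cC_k .
\]
Do this for every $k\geqslant 1$, and put $v=1$ on the remaining null subset of $I_0$. Since $|I|\leqslant2^{-k}$ for $I\in\cC_k$, we have $0<v\leqslant1$.

Let $I\in\cC_k$. Almost every point of $I\setminus S_I$ lies in some $S_{I'}$ with $I'\in\cC_k$ and $|I'|\leqslant|I|/q$. Hence $v\leqslant|I|^2$ almost everywhere on $I\setminus S_I$. Since $|S_I|=|I|/q$, it follows that
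\begin{equation}\label{e:avv}
\av{v}_I\leqslant\frac1q\cdot q|I|^2+|I|^2=2|I|^2 .
\end{equation}

\subsubsection{The lower bound}

Let $I\in\cC_k$ and $x\in S_I$. Then $\sqrt{v(x)}=2^k|I|$ and $x\geqslant2^{-k}$, so \eqref{e:main} and \eqref{e:avv} give
\begin{equation}\label{e:point}
\Mc_Wf(x)\geqslant|W^{1/2}(x)g_I|\geqslant\frac{3}{25}\,2^k\geqslant\frac1{9x}.
\end{equation}
Almost every $x\in I_0$ belongs to one of these intervals $S_I$. As $1/x$ is not in weak $L^2(I_0)$, Theorem \ref{t:max} is proved. \qed

\subsection{Failure of the embedding: proof of Theorem \ref{t:cet}}

Put $S_I=\varnothing$ if $I\in\cD$ belongs to no $\cC_k$, and define
\begin{equation}\label{e:A}
A_I:=\av{W}_I^{-1}\bigl(W(S_I)+|I|\,W(I)\bigr)\av{W}_I^{-1},\qquad I\in\cD .
\end{equation}
The term $|I|\,W(I)$ is there only to make every $A_I$ strictly positive definite.

Let $K\in\cD$. The sets $S_I\subset I$ are disjoint, and each generation of $\cD(K)$ is a partition of $K$. Therefore
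\[
\sum_{I\in\cD(K)}\av{W}_IA_I\av{W}_I
\leqslant W(K)+\sum_{n\geqslant0}2^{-n}|K|\,W(K)\leqslant3W(K),
\]
which is \eqref{e:test} with $c=3$. On the other hand, by \eqref{e:A} and \eqref{e:point},
\[
\sum_{I\in\cD}\bigl|A_I^{1/2}\av{h_IWf}_I\bigr|^2
\geqslant\sum_{I\in\cD}\int_{S_I}|W^{1/2}(x)g_I|^2\,\mathd x
\geqslant\int_0^1\frac{\mathd x}{81x^2}=\infty .
\]
This proves Theorem \ref{t:cet}. \qed

\begin{remark}\label{r:line}
To work with all dyadic intervals of $\R$, extend $W$ by the identity and $f$ by zero. The lower bound in Theorem \ref{t:max} is unaffected. In \eqref{e:A}, replace the factor $|I|$ by $\min(|I|,|I|^{-1})$. The same proof then gives Theorem \ref{t:cet} with $c=4$.
\end{remark}

\begin{remark}\label{r:inverse}
Some papers, for example \cite{DPS}, require $W^{-1}$ to be integrable too. Theorem \ref{t:NPST}(ii) holds in that class as well. Replace $v$ by $v+\e$, where $0<\e<1$. The resulting weight $W_\e$ is bounded and has a bounded inverse. By \eqref{e:main} and \eqref{e:avv}, $\Mc_{W_\e}e_1(x)\geqslant 1/(13x)$ on every $S_I$ with $|I|^2\geqslant\e$. So we can choose $\e_j$ with $\|\Mc_{W_{\e_j}}e_1\|_{L^2}\geqslant2^j$, $j\geqslant1$.

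Now take disjoint intervals $K_j\in\cD$ with $\sum_j|K_j|\,\|W_{\e_j}^{-1}\|_\infty<\infty$. Let $W$ be an affine copy of $W_{\e_j}$ on $K_j$ and the identity elsewhere. Let $f=2^{-j}|K_j|^{-1/2}e_1$ on $K_j$ and $f=0$ elsewhere. Then $W$ and $W^{-1}$ are integrable and $f\in L^2_W(\R^d)$, while $\int_{K_j}(\Mc_Wf)^2\,\mathd x\geqslant1$ for every $j$.
\end{remark}

\end{document}
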